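\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Xeq}{X_{\mathrm{eq}}}
\newcommand{\pieq}{\pi_{\mathrm{eq}}}
\newcommand{\hX}{\widehat X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
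\newcommand{\tdeg}{\operatorname{tdeg}}
\newcommand{\ldeg}{\operatorname{ldeg}}
\newcommand{\gdeg}{\operatorname{gdeg}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\title[Multivariate Mean Equicontinuity beyond Minimality]{Local Topomorphic Degree and Multivariate Mean Equicontinuity beyond Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act on a compact metric space $X$ with a dense orbit and an invariant probability measure of full support. To each $x\in X$ we attach a \emph{local topomorphic degree}, computed over the maximal equicontinuous generic factor. We prove that $x$ is a Weyl mean $r$-equicontinuity point exactly when this degree is at most $r-1$. For minimal actions of countable amenable groups, the corresponding global statement is a recent theorem of C.~Liu. We need neither minimality nor countability, and amenability serves only to express the Weyl distance by F{\o}lner averages. Liu's full theorem, including independence of the F{\o}lner sequence, extends to minimal actions of $\sigma$-compact locally compact amenable groups.

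We also determine how much of the original formulation holds in this class when $G$ is amenable. The degree over the maximal equicontinuous factor characterizes Weyl mean $r$-equicontinuity precisely for $r\le5$, and a single F{\o}lner sequence suffices precisely for $r=2$. As an application of the method, we prove a conjecture of Huang, Lian, Shao and Ye: a minimal action of an amenable group with no essential IT $m$-tuple is an almost finite-to-one extension of its maximal equicontinuous factor.
\end{abstract}

\maketitle

\section{Introduction}

A system is mean equicontinuous when orbits that start close together stay close on average. Li, Tu and Ye \cite{LTY} showed that a minimal system either has this property or is mean sensitive. Downarowicz and Glasner \cite{DG} identified the minimal mean equicontinuous $\Z$-systems with the topo-isomorphic extensions of equicontinuous ones. The pairwise theory has since been freed from most restrictions. For $\sigma$-compact locally compact amenable groups, and without minimality, Fuhrmann, Gr\"oger and Lenz \cite{FGL} proved that Weyl mean equicontinuity is equivalent to topo-isomorphy over the maximal equicontinuous factor $\pieq:X\to\Xeq$. They also proved that one F{\o}lner sequence suffices whenever some invariant measure has full support. A description by regional mean sensitive pairs was given by Hauser and Liu \cite{HL}.

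The multivariate theory \cite{LYY,BHJ} replaces the metric $d$ by
\[
D_r(\bx):=\min_{i<j}d(x_i,x_j),\qquad \bx=(x_1,\ldots,x_r)\in X^r.
\]
Let $D_{r,\Fcal}(\bx)$ be the upper average of $D_r(g\bx)$ along a F{\o}lner sequence $\Fcal$, and put
\begin{equation}\label{eq:weyl}
D_r^W(\bx):=\sup\Bigl\{\int D_r\,d\lambda:\lambda\in\M_G(\overline{G\bx})\Bigr\},
\qquad \sup\emptyset:=0,
\end{equation}
where $\M_G$ denotes the set of invariant probability measures. For amenable groups this is the usual Weyl distance $\sup_\Fcal D_{r,\Fcal}$; see Lemma~\ref{lem:weyl}. For other groups we take \eqref{eq:weyl} as the definition. We call $x$ a \emph{Weyl mean $r$-equicontinuity point} if $D_r^W(\by)\to0$ as $\by\to(x,\ldots,x)$. The system is \emph{Weyl mean $r$-equicontinuous} if all of its points are of this kind; by compactness, the convergence is then uniform in $x$. The $\Fcal$-mean notions are defined in the same way from $D_{r,\Fcal}$.

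C.~Liu \cite{Liu} introduced the conditional topomorphic degree
\[
\tdeg_G(X):=\sup_{\mu\in\M_G(X)}\esssup_{y\in\Xeq}|\supp\mu_y|\in\N\cup\{\infty\},
\]
where $(\mu_y)$ is the disintegration of $\mu$ over $\pieq$ and the essential supremum refers to $(\pieq)_*\mu$. Settling a conjecture of Breitenb\"ucher, Haupt and J\"ager \cite{BHJ}, Liu proved in \cite[Theorem~1.1]{Liu} that the following conditions are equivalent for minimal actions of countably infinite discrete amenable groups.
\begin{enumerate}[leftmargin=3.4em]
\item[$(\mathrm W_r)$] $(X,G)$ is Weyl mean $r$-equicontinuous.
\item[$(\mathrm F_r)$] $(X,G)$ is $\Fcal$-mean $r$-equicontinuous for some F{\o}lner sequence $\Fcal$.
\item[$(\mathrm T_r)$] $\tdeg_G(X)\le r-1$.
\end{enumerate}

In view of \cite{FGL}, one would like to remove the assumptions on the system and on the group. We do so for \emph{E-systems}, that is, systems with a dense orbit and an invariant probability measure of full support \cite{GW}. This class contains the minimal systems with an invariant measure, the transitive $\Z$-systems with dense periodic points, and the support of every ergodic measure. The degree has to be modified, as Theorem~\ref{thm:sharp} will show, and it now depends on the point.

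Let $X_t$ be the set of points with dense orbit, and let $\pi:X_t\to Z$ be the maximal equicontinuous \emph{generic} factor in the sense of Huang and Ye \cite{HY} and Keller \cite{Keller}; see Lemma~\ref{lem:megf}. The closure $K$ of $G$ in the isometry group of $Z$ is a compact group acting transitively on $Z$. We write $\nu$ for the invariant measure on $Z$ and put
\begin{gather*}
\hX:=\overline{\{(x,\pi x):x\in X_t\}}\subseteq X\times Z,\\
A(x):=\{z:(x,z)\in\hX\},\qquad X_z:=\{x:(x,z)\in\hX\}.
\end{gather*}
Thus $A(x)$ is the set of phases that occur arbitrarily close to $x$. Each $\theta\in\M_G(\hX)$ disintegrates as $\theta=\int\theta_z\otimes\delta_z\,d\nu(z)$, with $\theta_z$ a probability measure on $X_z$. The \emph{local topomorphic degree} at $x$ is
\begin{equation}\label{eq:ldeg}
\ldeg(x):=\sup_{\theta\in\M_G(\hX)}\ \sup_{\substack{I\subseteq A(x)\\ I\text{ finite}}}\
\esssup_{k\in K}\Bigl|\bigcup_{z\in I}\supp\theta_{kz}\Bigr|\in\N\cup\{\infty\},
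\end{equation}
where $K$ carries its Haar measure. Its minimum is attained at every point of $X_t$ and equals the \emph{generic degree}
\[
\gdeg_G(X):=\sup_{\theta\in\M_G(\hX)}\esssup_{z\in Z}|\supp\theta_z|.
\]
If $X$ is minimal, then $Z=\Xeq$ and $\ldeg(x)=\tdeg_G(X)$ for all $x$.

\begin{theorem}\label{thm:main}
Let $G$ be any group, let $(X,G)$ be an E-system, and let $x\in X$ and $r\ge2$. Then the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $x$ is a Weyl mean $r$-equicontinuity point.
\item $D_r^W(\by)\to0$ as $\by\to(x,\ldots,x)$ within some residual subset of $X^r$.
\item $\ldeg(x)\le r-1$.
\end{enumerate}
In particular, $(\mathrm W_r)$ holds if and only if $\sup_{x\in X}\ldeg(x)\le r-1$.
\end{theorem}

The hard part is to produce sensitive tuples near $x$ from a large degree. In \cite{Liu} these tuples are typical points of ergodic joinings. They can be found near $x$ because every invariant measure of a minimal system has full support. In an E-system, the measures responsible for the degree may live on subsystems far from $x$, so that no tuple near $x$ is typical for their joinings. We use Baire category instead. Theorem~\ref{thm:generic} shows that, for every $n$ and a residual set of $\bx\in X^n$,
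\[
\overline{G\bx}=\bigcup_{k\in K}X_{k\pi x_1}\times\cdots\times X_{k\pi x_n}.
\]
So the orbit closure of a generic tuple carries every joining compatible with its phases. The proof combines a lemma of McMahon \cite{McMahon}, applied to one coordinate at a time, with a version of the phase joinings of \cite{Liu} built over $Z$. Measure-theoretic compact factors are not used.

For minimal systems the same two tools handle a prescribed F{\o}lner sequence.

\begin{theorem}\label{thm:minimal}
For every minimal continuous action of a $\sigma$-compact locally compact amenable group on a compact metric space, and every $r\ge2$, the conditions $(\mathrm W_r)$, $(\mathrm F_r)$ and $(\mathrm T_r)$ are equivalent. The conditions $(\mathrm W_r)$ and $(\mathrm T_r)$ remain equivalent for minimal actions of arbitrary groups with $\M_G(X)\ne\emptyset$.
\end{theorem}

Theorem~\ref{thm:main} also shows that one equicontinuity point constrains the whole system.

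\begin{corollary}\label{cor:dichotomy}
Let $(X,G)$ be an E-system and let $r\ge2$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item If $\gdeg_G(X)\ge r$, there is $\varepsilon>0$ such that every nonempty open set contains points $y_1,\ldots,y_r$ with $D_r^W(\by)>\varepsilon$.
\item If $\gdeg_G(X)\le r-1$, every point of $X_t$ is a Weyl mean $r$-equicontinuity point. Moreover, $X$ has at most $r-1$ ergodic measures, and one of them has full support.
\end{enumerate}
In particular, an E-system of an amenable group is either Weyl mean sensitive, or minimal and Weyl mean equicontinuous.
\end{corollary}

The last assertion is a mean version of the theorem of Glasner and Weiss \cite{GW} that an E-system is sensitive or equicontinuous. Garc\'ia-Ramos, Li and Zhang \cite{GLZ} obtained this dichotomy for transitive maps with dense minimal points. They also showed that it fails for E-systems if Weyl averages are replaced by Ces\`aro averages.

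The most direct extension of Liu's theorem would assert that $(\mathrm W_r)$, $(\mathrm F_r)$ and $(\mathrm T_r)$ stay equivalent without minimality. The next result gives the exact range of $r$ for each implication. Note that each of the three conditions becomes weaker as $r$ increases.

\begin{theorem}\label{thm:sharp}
For E-systems of amenable groups, $(\mathrm T_r)\Rightarrow(\mathrm W_r)\Rightarrow(\mathrm F_r)$ for all $r\ge2$. The converses behave as follows.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item For these systems, $(\mathrm W_r)\Rightarrow(\mathrm T_r)$ when $2\le r\le5$. There is a $\Z$-system with a fully supported ergodic measure that satisfies $(\mathrm W_6)$ and has $\tdeg_\Z(X)=\infty$.
\item There is a transitive $\Z$-system with dense periodic points that satisfies $(\mathrm F_3)$ along the intervals $[0,n)$ and has no Weyl mean $r$-equicontinuity point for any $r$. Thus the implication $(\mathrm F_2)\Rightarrow(\mathrm W_2)$ of \cite{FGL} has no analogue for $r\ge3$.
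\item If either the dense orbit or the fully supported measure is omitted from the definition of an E-system, there are $\Z$-systems that satisfy $(\mathrm W_3)$ and have uncountably many fixed points in one fiber of $\pieq$. In particular, they have $\tdeg_\Z(X)=\infty$.
\end{enumerate}
\end{theorem}

Our last result concerns independence in the sense of Kerr and Li \cite{KL}. Huang, Lian, Shao and Ye \cite[Conjecture~1]{HLSY} conjectured that $\pieq$ is almost finite-to-one for every minimal action of an amenable group that has no essential IT $m$-tuple for some $m$. For the tame case $m=2$, see \cite{FGJO}. Liu, Xu and Zhang \cite{LXZ} proved the conjecture under the local Bronstein condition, and hence for virtually nilpotent groups. They identified the removal of that condition as the remaining step. The description of generic orbit closures removes it.

\begin{theorem}\label{thm:IT}
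Let $(X,G)$ be an E-system. For $\nu$-a.e.\ $z\in Z$, every tuple of $m\ge2$ distinct points of $X_z$ is an IT $m$-tuple. In particular, if $(X,G)$ is minimal, has an invariant measure, and has no essential IT $m$-tuple, then $|\pieq^{-1}(y)|\le m-1$ on a residual subset of $\Xeq$ of full measure.
\end{theorem}

\begin{remark}
Let $c$ be the almost sure value of $|X_z|$. Theorem~\ref{thm:IT} provides essential IT $m$-tuples for all finite $2\le m\le c$. Hence the maximal topological sequence entropy satisfies
\[
h^*_{\mathrm{top}}(X,G)\ge\log c\ge\log\gdeg_G(X).
\]
This strengthens the bound $\log\tdeg_G(X)$ of \cite[Theorem~1.4]{Liu} even for minimal systems, because $c$ counts all points of a typical fiber. Under the local Bronstein condition, the minimal case is contained in \cite{LXZ}.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} constructs the generic factor and lifts invariant measures to $\hX$. Section~\ref{sec:joinings} determines generic orbit closures. Theorems~\ref{thm:main} and~\ref{thm:minimal} and Corollary~\ref{cor:dichotomy} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:IT} in Section~\ref{sec:IT}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

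\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
A \emph{$G$-system} is a compact metric space on which the group $G$ acts by homeomorphisms. Groups act diagonally on products, and $[n]:=\{1,\ldots,n\}$. A system is \emph{transitive} if it has a dense orbit. In that case $X_t$ is the intersection of the sets $GV$ over a countable base of nonempty open sets $V$, so it is a dense $G_\delta$ set. Ergodic measures are the extreme points of $\M_G(X)$. Distinct ergodic measures are mutually singular, and a fully supported ergodic measure gives $X_t$ measure one.

Whenever $G$ is called \emph{amenable}, we mean that it is a $\sigma$-compact locally compact amenable group and that the action is jointly continuous. A F{\o}lner sequence $\Fcal=(F_j)$ then consists of compact sets of positive left Haar measure with $|CF_j\triangle F_j|/|F_j|\to0$ for every nonempty compact $C\subseteq G$.

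\subsection{F{\o}lner averages and invariant measures}
For amenable $G$, write
\[
\mathsf A_Ff(\bx):=\frac1{|F|}\int_Ff(g\bx)\,dg,
\qquad
D_{r,\Fcal}:=\limsup_{j\to\infty}\mathsf A_{F_j}D_r.
\]
The mean ergodic theorem states that, for an invariant measure $\lambda$ and $f\in L^2(\lambda)$, the averages $\mathsf A_{F_j}f$ converge in $L^2(\lambda)$ to the projection of $f$ onto the invariant vectors. The next lemma is standard.

\begin{lemma}\label{lem:weyl}
If $G$ is amenable, then $D_r^W=\sup_\Fcal D_{r,\Fcal}$.
\end{lemma}

\begin{proof}
Every weak* limit of the empirical measures of $\bx$ along a F{\o}lner sequence belongs to $\M_G(\overline{G\bx})$. Hence $D_{r,\Fcal}\le D_r^W$. Conversely, let $\lambda\in\M_G(\overline{G\bx})$ and let $(F_j)$ be a F{\o}lner sequence. The continuous function $\mathsf A_{F_j}D_r$ has $\lambda$-integral $\int D_r\,d\lambda$. So there is $g_j\in G$ with
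\[
\mathsf A_{F_jg_j}D_r(\bx)=\mathsf A_{F_j}D_r(g_j\bx)>\int D_r\,d\lambda-\frac1j,
\]
and $(F_jg_j)$ is again a F{\o}lner sequence.
\end{proof}

\subsection{The maximal equicontinuous generic factor}
From here through Section~\ref{subsec:small}, $(X,G)$ is an E-system. Keller \cite{Keller} constructed the following factor when there is an ergodic measure of full support. We include a proof for all E-systems.

\begin{lemma}\label{lem:megf}
There are a minimal isometric $G$-system $Z$ and a continuous equivariant map $\pi:X_t\to Z$ with the following property. If $G$ acts isometrically on a complete metric space $Y$ and $\phi:X_t\to Y$ is continuous and equivariant, then $\phi=\psi\circ\pi$ for a continuous equivariant map $\psi:Z\to Y$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the family of continuous invariant pseudometrics on $X_t$. Let $\pi:X_t\to Z$ be the Hausdorff completion for the uniformity defined by $\mathcal P$. The action and every $\rho\in\mathcal P$ extend to $Z$. The universal property holds because $d_Y(\phi x,\phi x')$ defines a member of $\mathcal P$. We must show that $Z$ is compact and has a compatible invariant metric.

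Fix $x_0\in X_t$ and a decreasing base of open neighborhoods $U_n$ of $x_0$ in $X$. Put $z_0:=\pi x_0$ and $\delta_n(\rho):=\diam_\rho(U_n\cap X_t)$. Then $Gz_0$ is dense in $Z$, and $\delta_n(\rho)\to0$ for each $\rho\in\mathcal P$. Since an invariant measure has full support, there is a finite maximal family $g_1U_n,\ldots,g_lU_n$ of pairwise disjoint translates of $U_n$. Each $x\in X_t$ lies in a translate $gU_n$. This translate meets some $g_iU_n$, and the intersection contains a point of $X_t$. Hence $\rho(x,g_ix_0)\le2\delta_n(\rho)$ for all $\rho$ simultaneously. It follows that finitely many translates of the closed set
\[
C_n:=\{z\in Z:\rho(z,z_0)\le2\delta_n(\rho)\text{ for all }\rho\in\mathcal P\}
\]
cover $Z$. So $Z$ is totally bounded, and therefore compact.

The covering also shows that $C_n$ has nonempty interior. As $Gz_0$ is dense, some translate of $C_n$ is a neighborhood of $z_0$. Choose $\rho_n\in\mathcal P$ whose unit ball about $z_0$ lies in this neighborhood. The implication
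\[
\rho_n(z,z')<1\quad\Longrightarrow\quad\rho(z,z')\le4\delta_n(\rho)\ \text{ for all }\rho\in\mathcal P
\]
holds for $z'=z_0$. By invariance and density it holds for all $z'$. Consequently, $\sum_n2^{-n}\min(1,\rho_n)$ separates points and is a compatible invariant metric. Finally, an isometric system with a dense orbit is minimal.
\end{proof}

Let $K$ be the closure of the image of $G$ in the isometry group of $Z$, and let $dk$ be its normalized Haar measure. We use three elementary facts.

\begin{lemma}\label{lem:K}
Let $n\in\N$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item For $\bz\in Z^n$, the only $G$-invariant probability measure on $K\bz$ is $\int_K\delta_{k\bz}\,dk$. For $n=1$ this is the measure $\nu$.
\item If $h\in L^1(\nu^{\otimes n})$ is $G$-invariant, then $h(\bz)=\int_Kh(k\bz)\,dk$ for a.e.\ $\bz$.
\item For a bounded Borel function $\phi$ on $Z$, the map $z\mapsto(k\mapsto\phi(kz))$ is continuous from $Z$ to $L^1(K)$.
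\end{enumerate}
\end{lemma}

\begin{proof}
The group $K$ acts continuously on probability measures and on $L^1(\nu^{\otimes n})$. So $G$-invariance implies $K$-invariance, and averaging over $K$ gives (a) and (b). Assertion (c) is clear for continuous $\phi$. It extends by approximation, since $\int_K|\phi(kz)-\phi'(kz)|\,dk=\|\phi-\phi'\|_{L^1(\nu)}$ for every $z$.
\end{proof}

\subsection{Lifting invariant measures}
The compact invariant set $\hX$ projects onto $X$ and onto $Z$. By continuity of $\pi$, we have $A(x)=\{\pi x\}$ for $x\in X_t$. We regard $\hX^n$ as a subset of $X^n\times Z^n$.

\begin{lemma}\label{lem:lift}
Let $Y\subseteq X^n\times Z^n$ be closed and invariant. Every invariant probability measure on the projection of $Y$ to $X^n$ is the image of a member of $\M_G(Y)$. In particular, some $\theta\in\M_G(\hX)$ has support $\hX$.
\end{lemma}

\begin{proof}
Let $s$ be a Borel map that selects a point from each nonempty closed subset of $Z^n$ \cite[Theorem~12.13]{Kechris}. The measure
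\[
\tau(C):=\int_K\delta_{k^{-1}s(kC)}\,dk
\]
is carried by $C$, and $\tau(kC)=k_*\tau(C)$ for $k\in K$. The section map $\bx\mapsto Y[\bx]:=\{\bz:(\bx,\bz)\in Y\}$ is equivariant and upper semicontinuous, hence Borel. Thus $\int\delta_\bx\otimes\tau(Y[\bx])\,d\lambda(\bx)$ is an invariant lift of a given invariant measure $\lambda$.

Now lift a fully supported invariant measure from $X$ to $\hX$. The support of the lift projects onto $X$. It therefore contains the graph of $\pi$, which is dense in $\hX$.
\end{proof}

For $\theta\in\M_G(\hX)$ we always take a Borel disintegration with $\theta_z(X_z)=1$ for every $z$. For each $g\in G$ one has $g_*\theta_z=\theta_{gz}$ for a.e.\ $z$. The set $\{(x,z):x\in\supp\theta_z\}$ is Borel and has full $\theta$-measure. Indeed, its complement is the union of the sets $V\times\{z:\theta_z(V)=0\}$ over a countable base of $X$. Since $k\mapsto kz$ has distribution $\nu$, definition \eqref{eq:ldeg} is independent of the chosen versions.

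\section{Phase joinings and generic orbit closures}\label{sec:joinings}

This section relates invariant measures on $\hX$ to orbits in $X^n$. We first show that a closed invariant set containing an open rectangle carries all phase joinings whose phases are seen from that rectangle. A category argument then identifies generic orbit closures. The last subsection treats a prescribed F{\o}lner sequence in the minimal case.

\subsection{Phase joinings over the generic factor}
For $\theta\in\M_G(\hX)$ and $\bz\in Z^n$, put
\[
\theta_\bz:=\theta_{z_1}\otimes\cdots\otimes\theta_{z_n},
\qquad
\Theta_\bz:=\int_K\theta_{k\bz}\,dk,
\qquad
R(\bz):=\bigcup_{k\in K}X_{kz_1}\times\cdots\times X_{kz_n}.
\]
The set $R(\bz)$ is the projection of $\hX^n\cap(X^n\times K\bz)$ to $X^n$, so it is compact and invariant. The measures $\Theta_\bz$ and their continuity are modeled on \cite[Section~3]{Liu}, where the construction is carried out over measure-theoretic maximal compact factors.

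\begin{lemma}\label{lem:phase}
The measure $\Theta_\bz$ is invariant, is carried by $R(\bz)$, and depends only on $K\bz$. The map $\bz\mapsto\Theta_\bz$ is weak* continuous. For every closed invariant set $N\subseteq X^n$,
\begin{equation}\label{eq:average}
\theta_\bz(N)=\Theta_\bz(N)\qquad\text{for $\nu^{\otimes n}$-a.e.\ }\bz.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $g$ and $\bz$, we have $g_*\theta_{k\bz}=\theta_{gk\bz}$ for a.e.\ $k$. The first sentence follows from this and the two-sided invariance of Haar measure. For $f_1,\ldots,f_n\in C(X)$, put $\phi_i(z):=\int f_i\,d\theta_z$. Then
\[
\int f_1\otimes\cdots\otimes f_n\,d\Theta_\bz=\int_K\prod_{i=1}^n\phi_i(kz_i)\,dk
\]
is continuous in $\bz$ by Lemma~\ref{lem:K}(c). Such products span a dense subspace of $C(X^n)$. Finally, \eqref{eq:average} is Lemma~\ref{lem:K}(b) for $h(\bz)=\theta_\bz(N)$.
\end{proof}

\subsection{Saturation of closed invariant sets}
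The following argument is due to McMahon \cite{McMahon}; see also \cite[Chapter~9]{Auslander} and, for transitive points, \cite{Keller}. We need in addition an inequality at the remaining points, since $X_t$ may be null for the measures under consideration.

\begin{lemma}\label{lem:mcmahon}
Let $Y$ be a $G$-system, let $\lambda\in\M_G(Y)$, and let $N\subseteq X\times Y$ be closed and invariant. Write $N[x]:=\{y:(x,y)\in N\}$. There is a continuous map $\psi:Z\to L^1(\lambda)$ such that
\[
\one_{N[x]}=\psi(\pi x)\quad(x\in X_t),
\qquad
\one_{N[x]}\ge\psi(z)\quad((x,z)\in\hX).
\]
\end{lemma}

\begin{proof}
An open set containing $N[x]$ contains $N[x']$ for all $x'$ close to $x$. Outer regularity gives
\begin{equation}\label{eq:usc}
\lambda(N[x']\setminus N[x])\to0\qquad\text{as }x'\to x.
\end{equation}
Hence the invariant function $x\mapsto\lambda(N[x])$ is upper semicontinuous. Its superlevel sets are closed and invariant, so it attains its minimum at every $x\in X_t$. For such $x$,
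\[
\lambda(N[x']\triangle N[x])\le2\lambda(N[x']\setminus N[x])\to0\qquad\text{as }x'\to x.
\]
Thus $x\mapsto\one_{N[x]}$ is a continuous equivariant map from $X_t$ to $L^1(\lambda)$, on which $G$ acts isometrically. Lemma~\ref{lem:megf} provides $\psi$, and $0\le\psi(z)\le1$ for every $z$.

Given $(x,z)\in\hX$, take $x_j\in X_t$ with $(x_j,\pi x_j)\to(x,z)$. By \eqref{eq:usc},
\[
\int_{Y\setminus N[x]}\psi(z)\,d\lambda=\lim_{j\to\infty}\lambda(N[x_j]\setminus N[x])=0.\qedhere
\]
\end{proof}

For a nonempty open set $U\subseteq X$, put $B(U):=\overline{\pi(U\cap X_t)}$. Observe that $A(x)\subseteq B(U)$ for every $x\in U$.

\begin{proposition}\label{prop:saturation}
Let $\theta\in\M_G(\hX)$ have full support. Suppose that a closed invariant set $N\subseteq X^n$ contains a nonempty open rectangle $U_1\times\cdots\times U_n$. Then
\[
\Theta_\bz(N)=1\qquad\text{for every }\bz\in B(U_1)\times\cdots\times B(U_n).
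\]
\end{proposition}

\begin{proof}
Let $\mu$ be the projection of $\theta$ to $X$, and put
\[
B_i:=B(U_i),\qquad\mu_i:=\int_{B_i}\theta_z\,d\nu(z)\le\mu,\qquad C_i:=\supp\mu_i.
\]
The compact set $\bigcup_{z\in B_i}X_z$ carries $\mu_i$ and hence contains $C_i$. Every nonempty relatively open subset of $C_i$, or of $U_i$, has positive $\mu$-measure.

We prove by induction on $j=0,\ldots,n$ that
\begin{equation}\label{eq:induction}
C_1\times\cdots\times C_j\times U_{j+1}\times\cdots\times U_n\subseteq N.
\end{equation}
The case $j=0$ is the hypothesis. Assume the case $j-1$, and put $Q:=\prod_{i<j}C_i\times\prod_{i>j}U_i$. Apply Lemma~\ref{lem:mcmahon} to the $j$-th coordinate, with $Y=X^{n-1}$ and $\lambda=\mu^{\otimes(n-1)}$. For $x\in U_j\cap X_t$ we have $\psi(\pi x)=\one_{N[x]}\ge\one_Q$. By continuity, $\psi(z)\ge\one_Q$ for all $z\in B_j$. Each $x\in C_j$ lies in $X_z$ for some $z\in B_j$, so $\lambda(Q\setminus N[x])=0$. The set $Q\setminus N[x]$ is relatively open in $Q$, and is therefore empty. This proves \eqref{eq:induction}.

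Put $B:=\prod_iB_i$. The case $j=n$ gives
\[
\int_B\theta_\bz(X^n\setminus N)\,d\nu^{\otimes n}(\bz)=(\mu_1\otimes\cdots\otimes\mu_n)(X^n\setminus N)=0.
\]
By \eqref{eq:average}, the set $\{\bz:\Theta_\bz(N)=1\}$ contains almost every point of $B$. It is closed, by weak* continuity. If an open set $O\subseteq Z$ meets $B_i$, then $U_i\times O$ meets $\hX$, so
\[
\nu(O\cap B_i)\ge\theta(U_i\times O)>0.
\]
Hence every conull subset of $B$ is dense in $B$, and the proposition follows.
\end{proof}

\subsection{Orbit closures of generic tuples}
For $\bx\in X_t^n$, write $\pi\bx:=(\pi x_1,\ldots,\pi x_n)$. When $Z$ is a point, the next theorem says that $X$ is weakly mixing of all orders; compare \cite{HY,Keller}. Related saturation results for minimal systems appear in \cite{Glasner,LXZ}.

\begin{theorem}\label{thm:generic}
For every $n\in\N$ there is a set $\Omega_n\subseteq X_t^n$, residual in $X^n$, such that
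\[
\overline{G\bx}=R(\pi\bx)\qquad\text{for every }\bx\in\Omega_n.
\]
\end{theorem}

\begin{proof}
The inclusion $\overline{G\bx}\subseteq R(\pi\bx)$ holds for all $\bx\in X_t^n$. For the other inclusion, fix a fully supported $\theta\in\M_G(\hX)$ by Lemma~\ref{lem:lift}. For a nonempty open set $V\subseteq X^n$, put
\[
O_V:=\{\bz\in Z^n:\Theta_\bz(V)>0\}.
\]
This set is open and $K$-invariant. If $O\subseteq Z^n$ is any $K$-invariant open set, then
\[
\int_O\Theta_\bz(V)\,d\nu^{\otimes n}(\bz)=\int_O\theta_\bz(V)\,d\nu^{\otimes n}(\bz)=\theta^{\otimes n}(V\times O).
\]
Taking $O=Z^n$ shows that $O_V\ne\emptyset$. Taking $O=Z^n\setminus\overline{O_V}$ shows that $V\times O$ is null and hence disjoint from $\hX^n$. Therefore
\begin{equation}\label{eq:closure}
R(\bz)\cap V\ne\emptyset\quad\Longrightarrow\quad\bz\in\overline{O_V}.
\end{equation}

The set $\{\bx\in X_t^n:\pi\bx\in\partial O_V\}$ is closed in $X_t^n$, and we claim that it is nowhere dense. Otherwise it contains $U\cap X_t^n$ for a nonempty open rectangle $U=\prod_iU_i$. Since $\partial O_V$ is closed and $K$-invariant, it then contains $K\prod_iB(U_i)$. If $\bz\in O_U$, then $\theta_{k\bz}(U)>0$ for some $k$, and so $k\bz\in\prod_iB(U_i)$. Thus $\partial O_V$ contains the nonempty open set $O_U$. This is impossible for the boundary of an open set.

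Let $\Omega_n$ consist of those $\bx\in X_t^n$ for which
\[
\pi\bx\notin\partial O_V\qquad\text{and}\qquad\bx\notin\partial(GV)
\]
for all $V$ in a fixed countable base of $X^n$. This set is residual. Let $\bx\in\Omega_n$, and let $V$ be a basic set that meets $R(\pi\bx)$. By \eqref{eq:closure}, $\pi\bx\in O_V$. If $\bx\notin GV$, then $\bx\notin\overline{GV}$, so the closed invariant set $X^n\setminus GV$ contains an open rectangle around $\bx$. Proposition~\ref{prop:saturation} then gives $\Theta_{\pi\bx}(V)=0$, a contradiction. Hence $G\bx$ meets $V$, as required.
\end{proof}

\subsection{Localization along a prescribed F{\o}lner sequence}
If $X$ is minimal, then $\pi=\pieq$ and $\hX$ is the graph of $\pi$. We may then identify $\theta$ with its projection $\mu\in\M_G(X)$, so that $\theta_z=\mu_z$. The next proposition takes the place of \cite[Theorem~3.5]{Liu}. It does not require the joinings to be ergodic.

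\begin{proposition}\label{prop:folner}
Let $G$ be amenable, let $X$ be minimal, and let $\mu\in\M_G(X)$. Suppose that $f\in C(X^n)$, $\bx\in X^n$ and $a<\int f\,d\Theta_{\pi\bx}$. Then, for every F{\o}lner sequence $(F_j)$, every neighborhood $U$ of $\bx$ contains a point $\by$ with
\[
\limsup_{j\to\infty}\mathsf A_{F_j}f(\by)>a.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:phase}, we may assume that $U$ is open and that $\int f\,d\Theta_{\pi\by}>a$ for all $\by\in U$. Put $N:=X^n\setminus GU$. Let $E_i$ be the conditional expectation on $L^2(\mu^{\otimes n})$ that integrates the $i$-th variable against $\mu_{\pi y_i}$. Since $X_t=X$, Lemma~\ref{lem:mcmahon} shows that the sections of $N$ at two values of the $i$-th variable in the same fiber agree modulo $\mu^{\otimes(n-1)}$. By Fubini's theorem, $E_i\one_N=\one_N$ for every $i$. Together with \eqref{eq:average}, this gives
\[
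\one_N(\by)=(E_1\cdots E_n\one_N)(\by)=\theta_{\pi\by}(N)=\Theta_{\pi\by}(N)
\qquad\text{for $\mu^{\otimes n}$-a.e.\ }\by.
\]
As $\mu^{\otimes n}(U)>0$, this identity holds at some point of $U$. The corresponding joining $\Theta$ satisfies $\Theta(GU)=1$ and $\int f\,d\Theta>a$.

By the mean ergodic theorem, a subsequence of $\mathsf A_{F_j}f$ converges $\Theta$-a.e.\ to an invariant $f^*\in L^2(\Theta)$ with $\int f^*\,d\Theta>a$. The set $\{f^*>a\}$ has positive measure and is invariant modulo null sets. Countably many translates of $U$ cover $GU$. So $\{f^*>a\}$ meets one of them, and hence $U$ itself, in a set of positive measure. Almost every point of $U\cap\{f^*>a\}$ has the required property.
\end{proof}

\section{The local degree and proof of the main theorem}\label{sec:main}

We prove the two directions of Theorem~\ref{thm:main} separately. The first is a compactness argument on $\hX^r$, and the second rests on Theorem~\ref{thm:generic}.

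\subsection{Bounded local degree gives an equicontinuity point}

\begin{proposition}\label{prop:upper}
If $\ldeg(x)\le r-1$, then $x$ is a Weyl mean $r$-equicontinuity point.
\end{proposition}

\begin{proof}
Otherwise there are $\varepsilon>0$, tuples $\by^j\to(x,\ldots,x)$, and measures $\lambda_j\in\M_G(\overline{G\by^j})$ with $\int D_r\,d\lambda_j\ge\varepsilon$. Choose $\bz^j$ with $(\by^j,\bz^j)\in\hX^r$. By Lemma~\ref{lem:lift}, $\lambda_j$ lifts to an invariant measure $\widehat\lambda_j$ on the orbit closure of $(\by^j,\bz^j)$. By Lemma~\ref{lem:K}(a), the $Z^r$-marginal of $\widehat\lambda_j$ is $\int_K\delta_{k\bz^j}\,dk$.

Pass to a subsequence along which $\bz^j\to\bz\in A(x)^r$ and $\widehat\lambda_j\to\widehat\lambda\in\M_G(\hX^r)$. Then $\widehat\lambda$ has $Z^r$-marginal $\int_K\delta_{k\bz}\,dk$, and
\[
\int D_r(\by)\,d\widehat\lambda(\by,\bw)\ge\varepsilon.
\]
Let $\theta\in\M_G(\hX)$ be the average of the $r$ marginals of $\widehat\lambda$ on $\hX$. Each marginal is absolutely continuous with respect to $\theta$. Hence $\widehat\lambda$-a.e.\ $(\by,\bw)$ satisfies $y_i\in\supp\theta_{w_i}$ for all $i$. By \eqref{eq:ldeg} with $I=\{z_1,\ldots,z_r\}$, the set $\bigcup_i\supp\theta_{w_i}$ has at most $r-1$ elements, again $\widehat\lambda$-almost surely. Two of the $y_i$ must then coincide. So $D_r(\by)=0$ almost surely, a contradiction.
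\end{proof}

\subsection{The lower bound for the Weyl distance}

\begin{proposition}\label{prop:lower}
Let $\theta\in\M_G(\hX)$, $x\in X$ and $\bz\in A(x)^r$. Every residual set $\Omega\subseteq X^r$ contains a sequence $\by^j\to(x,\ldots,x)$ with
\[
\liminf_{j\to\infty}D_r^W(\by^j)\ge\int D_r\,d\Theta_\bz.
\]
\end{proposition}

\begin{proof}
The set $\Omega\cap\Omega_r$ is dense in $X_t^r$, and $\pi$ is continuous on $X_t$. So the pairs $(\by,\pi\by)$ with $\by\in\Omega\cap\Omega_r$ are dense in $\hX^r$. Choose $\by^j\in\Omega\cap\Omega_r$ with $\by^j\to(x,\ldots,x)$ and $\pi\by^j\to\bz$. By Lemma~\ref{lem:phase} and Theorem~\ref{thm:generic}, the invariant measure $\Theta_{\pi\by^j}$ is carried by $R(\pi\by^j)=\overline{G\by^j}$. Therefore
\[
D_r^W(\by^j)\ge\int D_r\,d\Theta_{\pi\by^j}\longrightarrow\int D_r\,d\Theta_\bz.\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
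Proposition~\ref{prop:upper} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Suppose that $\ldeg(x)\ge r$. There are $\theta$ and a finite set $I\subseteq A(x)$ such that $\bigcup_{z\in I}\supp\theta_{kz}$ contains $r$ distinct points for a set of $k$ of positive measure. For each such $k$, some $\bz\in I^r$ satisfies $\int D_r\,d\theta_{k\bz}>0$. Since $I^r$ is finite, integration over $K$ gives a single $\bz\in I^r$ with $\int D_r\,d\Theta_\bz>0$. By Proposition~\ref{prop:lower}, (ii) fails.
\end{proof}

The joining attached to a constant phase tuple does not depend on the phase:
\begin{equation}\label{eq:diagonal}
\Theta_{(z,\ldots,z)}=\int_Z\theta_w^{\otimes r}\,d\nu(w)\qquad(z\in Z).
\end{equation}
If $\gdeg_G(X)\ge r$, then $\theta$ can be chosen so that $D_r$ has a positive integral $a_r$ against this measure.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
A minimal system with an invariant measure is an E-system, and its local degree equals $\tdeg_G(X)$ everywhere. So $(\mathrm W_r)\Leftrightarrow(\mathrm T_r)$ by Theorem~\ref{thm:main}. Let $G$ be amenable. Lemma~\ref{lem:weyl} gives $(\mathrm W_r)\Rightarrow(\mathrm F_r)$. If $(\mathrm T_r)$ fails, apply Proposition~\ref{prop:folner} to $f=D_r$ and $\bx=(x,\ldots,x)$, using \eqref{eq:diagonal}. For every $\Fcal$, every neighborhood of $\bx$ contains a tuple $\by$ with $D_{r,\Fcal}(\by)>a_r/2$. Hence $(\mathrm F_r)$ fails.
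\end{proof}

The next lemma uses the counting argument of \cite[Proposition~3.1]{BHJ}.

\begin{lemma}\label{lem:finite}
If $\gdeg_G(X)<\infty$, then $\hX$ and $X$ each have at most $\gdeg_G(X)$ ergodic measures, and some ergodic measure on $X$ has full support.
\end{lemma}

\begin{proof}
Let $\theta^1,\ldots,\theta^l$ be distinct ergodic measures on $\hX$. For a.e.\ $z$, their conditional measures $\theta^i_z$ are mutually singular and finitely supported, so they have disjoint supports. The conditional measures of $\frac1l\sum_i\theta^i$ thus have at least $l$ support points, and $l\le\gdeg_G(X)$. By the Krein--Milman theorem and Lemma~\ref{lem:lift}, both $\M_G(\hX)$ and its image $\M_G(X)$ are convex hulls of at most $\gdeg_G(X)$ points. In particular, the supports of the finitely many ergodic measures on $X$ cover $X$. One of them contains a point with dense orbit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
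Part (a), with $\varepsilon=a_r/2$, follows from \eqref{eq:diagonal} and Proposition~\ref{prop:lower}. Part (b) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:finite}. For $r=2$, the conclusion of (a) is Weyl mean sensitivity. In case (b) with $r=2$, there is only one invariant measure, and it has full support. If $G$ is amenable, every subsystem carries an invariant measure. So $X$ is minimal and $X_t=X$.
\end{proof}

\section{IT-tuples in typical fibers}\label{sec:IT}

This section proves Theorem~\ref{thm:IT}. A set $J\subseteq G$ is an \emph{independence set} for $(V_1,\ldots,V_m)$ if $\bigcap_{g\in J'}g^{-1}V_{\omega(g)}\ne\emptyset$ for all finite $J'\subseteq J$ and all $\omega:J'\to[m]$. A tuple is an \emph{IT-tuple} if every choice of neighborhoods of its entries has an infinite independence set. It is \emph{essential} if its entries are distinct.

As in \cite[Proposition~5.1]{Liu}, we repeatedly duplicate a finite family of phases while keeping a correlation positive. The use of Haar measure to construct independence sets goes back to \cite{FGJO}. Theorem~\ref{thm:generic} allows us to work with whole fibers in place of conditional supports.

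\begin{proposition}\label{prop:IT}
Let $V_1,\ldots,V_m\subseteq X$, $m\ge2$, be pairwise disjoint open sets, and put
\[
E:=\{z\in Z:X_z\cap V_i\ne\emptyset\text{ for every }i\in[m]\}.
\]
If $\nu(E)>0$, then $(V_1,\ldots,V_m)$ has an infinite independence set.
\end{proposition}

\begin{proof}
The set $E$ is $\sigma$-compact. For a finite family $\bz=(z_\beta)$ in $Z$, put
\[
\Psi(\bz):=\int_K\prod_\beta\one_E(kz_\beta)\,dk.
\]
By Lemma~\ref{lem:K}(c), $\Psi$ is continuous in $\bz$. It is unchanged when entries are repeated.

We construct $g_1,g_2,\ldots\in G$ and points $x_\omega\in X_t$, for $\omega\in[m]^n$ and $n\ge0$, such that
\begin{equation}\label{eq:IT}
g_jx_\omega\in V_{\omega_j}\quad(j\in[n],\ \omega\in[m]^n),
\qquad
\Psi\bigl((\pi x_\omega)_{\omega\in[m]^n}\bigr)>0.
\end{equation}
For $n=0$, any point of $X_t$ will do, since $\nu(E)>0$. Suppose that stage $n$ is complete. Form the tuple indexed by $[m]^n\times[m]$ whose $(\omega,i)$ entry is $x_\omega$, and approximate it by a tuple $\bx=(x_{\omega i})\in\Omega_{m^{n+1}}$. If the approximation is close enough, then $g_jx_{\omega i}\in V_{\omega_j}$ for $j\le n$, and $\Psi(\pi\bx)>0$.

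In particular, some $k\in K$ sends every $\pi x_{\omega i}$ into $E$. So $R(\pi\bx)$ meets the open rectangle $\prod_{(\omega,i)}V_i$. By Theorem~\ref{thm:generic}, there is $g_{n+1}\in G$ with $g_{n+1}x_{\omega i}\in V_i$ for all $\omega$ and $i$. This completes stage $n+1$.

The $g_j$ are distinct, because the $V_i$ are disjoint and every pattern occurs in \eqref{eq:IT}. They form an infinite independence set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IT}]
Fix a countable base of $X$. The finite families of at least two pairwise disjoint basic sets define countably many sets $E$. Remove from $Z$ those that are null. If $z$ remains and $x_1,\ldots,x_m\in X_z$ are distinct, then any pairwise disjoint basic neighborhoods $V_i\ni x_i$ satisfy $z\in E$, and hence $\nu(E)>0$. By Proposition~\ref{prop:IT}, $(x_1,\ldots,x_m)$ is an IT-tuple.

In the minimal case $X_z=\pieq^{-1}(z)$. If there is no essential IT $m$-tuple, then $\{z:|X_z|\le m-1\}$ has full measure and is therefore dense. It is a $G_\delta$ set, because the condition that $X_z$ be covered by $m-1$ open balls of radius $1/j$ is open in $z$.
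\end{proof}

\section{Sharpness and the exact range of the original equivalences}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. We first compare the local degree with the conditional topomorphic degree and then construct the examples.

\subsection{Comparison of the two degrees}\label{subsec:small}

\begin{proposition}\label{prop:compare}
Put $D:=\sup_{x\in X}\ldeg(x)$. Then $D\le\tdeg_G(X)$. If $G$ is amenable and $D\le4$, then $D=\tdeg_G(X)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:megf} and continuity, there is a factor map $\psi:Z\to\Xeq$ with
\begin{equation}\label{eq:psi}
\pieq(x)=\psi(z)\qquad((x,z)\in\hX).
\end{equation}
So $\psi$ is constant on $gA(x)$ for $g\in G$, and hence on $kA(x)$ for $k\in K$. Let $\theta\in\M_G(\hX)$ project to $\mu$. Then $x\in\supp\mu_{\psi(z)}$ for $\theta$-a.e.\ $(x,z)$, so $\supp\theta_z\subseteq\supp\mu_{\psi(z)}$ for a.e.\ $z$. For a.e.\ $k$, the union in \eqref{eq:ldeg} therefore lies in the single set $\supp\mu_{\psi(kz)}$, where $z\in I$. This proves $D\le\tdeg_G(X)$.

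Now let $G$ be amenable and $D\le4$. If every $A(x)$ is a singleton, then $\pi$ extends continuously to $X$, so $Z=\Xeq$ and $D=\tdeg_G(X)$. Assume that this is not the case.

Let $\theta$ be the average of the ergodic measures on $\hX$, which are finite in number by Lemma~\ref{lem:finite}. Every invariant measure on $\hX$ is absolutely continuous with respect to $\theta$. Put
\[
S(z):=\supp\theta_z,\qquad S_0(z):=S(z)\cap X_t,\qquad S_1(z):=S(z)\setminus X_t.
\]
These sets are finite for a.e.\ $z$. They depend measurably on $z$ by the Lusin--Novikov theorem \cite[Theorem~18.10]{Kechris}. By Lemma~\ref{lem:K}(b), the cardinalities $s_0:=|S_0(z)|$ and $s_1:=|S_1(z)|$ are a.e.\ constant. The fully supported ergodic measure of Lemma~\ref{lem:finite} is carried by $X_t$, so $s_0\ge1$. The sets $S_0(z)\subseteq\pi^{-1}(z)$ are pairwise disjoint.

We claim that, for distinct $z,z'\in A(x)$,
\begin{equation}\label{eq:meet}
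S_1(kz)\cap S_1(kz')\ne\emptyset\qquad\text{for a.e.\ }k.
\end{equation}
By amenability, the orbit closure of $(x,z,z')$ in $X\times Z^2$ carries an invariant measure. Its $Z^2$-marginal is $\int_K\delta_{(kz,kz')}\,dk$. Its two marginals on $X\times Z$ belong to $\M_G(\hX)$, so almost every $(y,w,w')$ satisfies $y\in S(w)\cap S(w')$. Since $w\ne w'$, the point $y$ is not in $X_t$. This proves \eqref{eq:meet}. In particular, $s_1\ge1$.

Write $z\approx z'$ if $S_1(kz)=S_1(kz')$ for a.e.\ $k$. This is a $K$-invariant equivalence relation on $Z$. It is closed, by Lemma~\ref{lem:K}(c) applied to the functions $z\mapsto d(y,S_1(z))$ for $y$ in a countable dense subset of $X$.

Suppose that $z,z'\in A(x)$ and $z\not\approx z'$. For a set of $k$ of positive measure, the sets $S_1(kz)$ and $S_1(kz')$ are different, have the same size, and intersect. Their union then has at least three points. The sets $S_0(kz)$ and $S_0(kz')$ contribute at least two more. Hence $\ldeg(x)\ge5$, contrary to $D\le4$.

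Thus every $A(x)$ lies in one class. The resulting equivariant map from $X$ to $Y:=Z/{\approx}$ has a closed graph, so it is continuous. Since the compact group $K$ acts continuously on $Y$, this is an equicontinuous factor of $X$.

Let $I$ be a nonempty finite subset of a class. For a.e.\ $k$, the set $\bigcup_{z\in I}S(kz)$ has exactly $|I|s_0+s_1$ points. Moreover, for a.e.\ $k$ there is $y\in\bigcap_{z\in I}S_1(kz)$, and then $kI\subseteq A(y)$. It follows that $|I|s_0+s_1\le\ldeg(y)\le D$. So the classes are finite, and
\[
\Bigl|\bigcup_{z'\approx z}S(z')\Bigr|\le D\qquad\text{for a.e.\ }z.
\]
Every $\mu\in\M_G(X)$ lifts to $\hX$, so its conditional measures over $Y$ are carried by these unions. Since $Y$ is a factor of $\Xeq$, its conditional measures over $\Xeq$ also have at most $D$ support points.
\end{proof}

Together with Theorem~\ref{thm:main} and Lemma~\ref{lem:weyl}, this proves the implications $(\mathrm T_r)\Rightarrow(\mathrm W_r)\Rightarrow(\mathrm F_r)$ and the first sentence of Theorem~\ref{thm:sharp}(a).

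\subsection{Local degree five and infinite topomorphic degree}

We complete the proof of Theorem~\ref{thm:sharp}(a) by gluing two minimal subsets of an extension of an odometer. Put $n_j:=2^{j+3}$, $p_0:=1$ and $p_{j+1}:=n_jp_j$. Let $Z$ be the group of $2$-adic integers, with the map $z\mapsto z+1$ and Haar measure $\nu$. Write $z=\sum_{j\ge0}z_jp_j$ with $0\le z_j<n_j$. Define words $w_j$ of length $p_j$ over $\{a,b,c\}$ by
\[
w_0:=c,\qquad w_{j+1}:=w_j^{\,n_j-2}\,a^{p_j}\,b^{p_j}.
\]
A \emph{$j$-interval} of $z$ is an interval $[s,s+p_j)$ in $\Z$ with $z+s\equiv0\pmod{p_j}$. Let $\xi_j(z)\in\{a,b,c\}^\Z$ be the sequence that reads $w_j$ on every $j$-interval. At a given coordinate, $\xi_{j+1}$ differs from $\xi_j$ with probability at most $2/n_j$, and $\sum_j2/n_j=1/2$. Hence $\xi(z):=\lim_j\xi_j(z)$ exists almost surely, and $\xi(z)_0=c$ with probability at least $1/2$. The map $\xi$ is equivariant. So the distribution $\eta$ of $(\xi(z),z)$ is ergodic for the product of the shift and the rotation. Put $W:=\supp\eta$.

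The event that $z_j=n_j-2$ and $z_i<n_i-2$ for all $i>j$ has positive probability and is independent of $z\bmod p_j$. On this event, $\xi(z)$ reads $a^{p_j}$ on the $j$-interval containing $0$. The same holds for $b$, with $z_j=n_j-1$. As $W$ is closed and invariant and $Z$ is minimal, we obtain
\[
M:=\{a^\infty,b^\infty\}\times Z\subseteq W.
\]
By ergodicity $\eta(M)=0$, so $M$ is nowhere dense in $W$.

For $(x,z)\in W$, the sequence $x$ reads $w_j$, $a^{p_j}$ or $b^{p_j}$ on each $j$-interval, since this is a closed condition of full measure. If $z\notin\Z$, the $j$-intervals containing $0$ exhaust $\Z$. If also $x\ne a^\infty,b^\infty$, then $x$ reads $w_j$ on these intervals for all large $j$, and so it is determined by $z$. Thus the fiber of $W$ over a.e.\ $z$ is $\{\xi(z),a^\infty,b^\infty\}$.

Let $q:W\to X$ be the quotient by the closed invariant equivalence relation that identifies
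\[
(a^\infty,z)\quad\text{with}\quad(b^\infty,z+1)\qquad(z\in Z).
\]
Denote the resulting point by $e(z)$. The measure $q_*\eta$ is ergodic and fully supported. The map $q$ is a homeomorphism from $W\setminus M$ onto the dense open set $X\setminus q(M)$, so it identifies $W_t$ with $X_t$. Therefore $q(x,z)\mapsto z$ is an equicontinuous generic factor of $X$.

This factor is maximal. Indeed, the maximal one is a group rotation $Z'$, and after a choice of origin the map $Z'\to Z$ is a homomorphism. The Haar measure of $Z'$ is the image of the graph measure $\eta$, so its conditional measures over $Z$ are point masses. The kernel is therefore trivial.

It follows that $\hX=\{(q(x,z),z):(x,z)\in W\}$. Hence $A(e(z))=\{z,z+1\}$, and $A$ is single-valued outside $q(M)$. For a.e.\ $z$,
\[
X_z=\{q(\xi(z),z),\ e(z),\ e(z-1)\},
\qquad
|X_z\cup X_{z+1}|=5.
\]
So $\ldeg(x)\le5$ for all $x$, and $(\mathrm W_6)$ holds by Theorem~\ref{thm:main}. On the other hand, \eqref{eq:psi} gives $\psi(z)=\psi(z+1)$ for all $z$. Thus $\Xeq$ is a point. Since $q_*\eta$ has infinite support, $\tdeg_\Z(X)=\infty$.

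\subsection{Dependence on the F{\o}lner sequence}\label{subsec:folner-example}

We prove Theorem~\ref{thm:sharp}(b). The construction combines long runs of zeros, as in \cite{LTY,GLZ}, with slowly varying amplitudes, as in \cite{KW}. We work with the shift on $[0,1]^\Z$ and the metric $d(x,y)=\sum_s2^{-|s|}|x_s-y_s|$. For a word $P$ and $t\in[0,1]$, let $tP$ be the entrywise multiple.

Let $P_1$ be the one-letter word $1$. Given $P_1,\ldots,P_l$, define for $i\in[l]$
\begin{gather*}
C_{i,l}:=\bigl(\tfrac1lP_i\bigr)\bigl(\tfrac2lP_i\bigr)\cdots\bigl(\tfrac llP_i\bigr)\cdots\bigl(\tfrac2lP_i\bigr)\bigl(\tfrac1lP_i\bigr),
\qquad L_l:=l\max_{i\le l}|C_{i,l}|,\\
Q_{i,l}:=0^{L_l}\,C_{i,l}\,0^{L_l},
\qquad P_{l+1}:=Q_{1,l}\cdots Q_{l,l}.
\end{gather*}
Let $X$ be the closure of the union of the orbits of the periodic sequences $P_l^\infty$. Periodic points are dense, so some invariant measure has full support. The middle of $C_{i,l}$ approximates $P_i^\infty$ as $l\to\infty$. Hence each nonempty open subset of $X$ meets the orbit of $P_l^\infty$ for all large $l$, and $X$ is transitive. The words $C_{1,l}$ show that $X$ contains every constant sequence. There are thus infinitely many ergodic measures. By Corollary~\ref{cor:dichotomy}, there is no Weyl mean $r$-equicontinuity point for any $r$.

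\begin{lemma}\label{lem:two-kinds}
Let $J\in\N$ and $p:=\prod_{i\le J}|P_i|$. Every $x\in X$ has period $p$ or satisfies
\[
\limsup_{n\to\infty}\frac1n\sum_{s=0}^{n-1}x_s\le\frac1J.
\]
\end{lemma}

\begin{proof}
Call a word a \emph{block} if it is the letter $0$ or has the form $tQ_{i,l}$ with $t\in[0,1]$ and $i\le J\le l$. By the choice of $L_l$, every prefix of a block has average at most $1/J$. Each $P_k$ with $k>J$ is a concatenation of blocks. This follows by induction, because $Q_{i,l}$ with $i>J$ consists of zeros and multiples of $P_i$.

Write $x=\lim_jx^j$, where $x^j$ is a shift of $P_{k_j}^\infty$. If $k_j\le J$ infinitely often, then $x$ has period $p$. Otherwise, decompose $x^j$ into blocks, and let $[-u_j,v_j]$ be the position of the block containing $0$. Pass to a subsequence along which each of $u_j$ and $v_j$ is constant or tends to infinity.

If $v_j=v$ is constant, then $\sum_{s=0}^{n-1}x^j_s\le v+1+n/J$ for all $n$, and the same bound holds for $x$. If $v_j\to\infty$, we may assume that the block is $t_jQ_{i,l_j}$ with $i\le J$ fixed and $l_j\to\infty$. When $u_j$ is constant, $x_s=0$ for all $s\ge0$. When $u_j\to\infty$, the point $x$ has period $|P_i|$, since entries of $Q_{i,l}$ at distance $|P_i|$ differ by at most $1/l$.
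\end{proof}

Let $\Fcal=([0,n))_{n\ge1}$ and fix $J$. Among any three points of $X$, two satisfy the same alternative of Lemma~\ref{lem:two-kinds}. Two points of period $p$ stay $1/J$-close at all times if they start sufficiently close. Two points with upper average at most $1/J$ satisfy $D_{2,\Fcal}\le6/J$, since $|x_s-y_s|\le x_s+y_s$. Hence $D_{3,\Fcal}\le6/J$ on all triples of sufficiently small diameter. As $J$ is arbitrary, $(\mathrm F_3)$ holds.

\subsection{The two hypotheses on the system}

It remains to prove Theorem~\ref{thm:sharp}(c). Both examples are subsystems of $[0,1]^\Z$.

First let $X$ be the orbit closure of the sequence $x_s:=|\sin\log(1+|s|)|$. Since $x_{s+1}-x_s\to0$ as $|s|\to\infty$, the space $X$ consists of the orbit of $x$ and all constant sequences. Two points of the orbit are asymptotic in both directions, so their Weyl distance is zero. For two constant sequences, $D_2^W=d$. Every triple contains a pair of one of these kinds, so $(\mathrm W_3)$ holds. The system has a dense orbit and a fixed point, so $\Xeq$ is a point.

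Next let $X$ be the closure of the union of the orbits of the periodic sequences $y^l:=(C_{1,l}0^{l^2})^\infty$, $l\in\N$, with $C_{1,l}$ as in Section~\ref{subsec:folner-example}. This system has an invariant measure of full support. Consecutive entries of $y^l$ differ by at most $1/l$, so $X$ consists of these orbits and all constant sequences. Fix $J$. The constant sequences and the orbits with $l\le J$ have a common period. Every other point is periodic with average at most $1/J$. The argument following Lemma~\ref{lem:two-kinds} now applies uniformly to all F{\o}lner sequences and gives $(\mathrm W_3)$. Finally, the orbit of $y^l$ passes arbitrarily close to any two given constant sequences when $l$ is large. In an isometric factor, the distance to a fixed point is constant along orbits. So all constant sequences have the same image in $\Xeq$.

In both examples, Lebesgue measure on the interval of constant sequences is invariant and is carried by a single fiber of $\pieq$. Hence $\tdeg_\Z(X)=\infty$. This completes the proof of Theorem~\ref{thm:sharp}.

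\begin{thebibliography}{99}

\bibitem{Auslander}
J.~Auslander, \emph{Minimal Flows and Their Extensions}, North-Holland Mathematics Studies 153, North-Holland, 1988.

\bibitem{BHJ}
J.~Breitenb\"ucher, L.~Haupt and T.~J\"ager, \emph{Multivariate mean equicontinuity for finite-to-one topomorphic extensions}, arXiv:2409.08707.

\bibitem{DG}
T.~Downarowicz and E.~Glasner, \emph{Isomorphic extensions and applications}, Topol. Methods Nonlinear Anal. \textbf{48} (2016), 321--338.

\bibitem{FGJO}
G.~Fuhrmann, E.~Glasner, T.~J\"ager and C.~Oertel, \emph{Irregular model sets and tame dynamics}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3703--3734.

\bibitem{FGL}
G.~Fuhrmann, M.~Gr\"oger and D.~Lenz, \emph{The structure of mean equicontinuous group actions}, Israel J. Math. \textbf{247} (2022), 75--123.

\bibitem{GLZ}
F.~Garc\'ia-Ramos, J.~Li and R.~Zhang, \emph{When is a dynamical system mean sensitive?}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 1608--1636.

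\bibitem{Glasner}
E.~Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. \textbf{64} (1994), 241--262.

\bibitem{GW}
E.~Glasner and B.~Weiss, \emph{Sensitive dependence on initial conditions}, Nonlinearity \textbf{6} (1993), 1067--1075.

\bibitem{HL}
T.~Hauser and C.~Liu, \emph{The maximal mean equicontinuous factor via regional mean sensitivity}, arXiv:2601.11814.

\bibitem{HLSY}
W.~Huang, Z.~Lian, S.~Shao and X.~Ye, \emph{Minimal systems with finitely many ergodic measures}, J. Funct. Anal. \textbf{280} (2021), 109000.

\bibitem{HY}
W.~Huang and X.~Ye, \emph{Generic eigenvalues, generic factors and weak disjointness}, Contemp. Math. \textbf{567} (2012), 119--142.

\bibitem{KW}
Y.~Katznelson and B.~Weiss, \emph{When all points are recurrent/generic}, in: Ergodic Theory and Dynamical Systems I, Progr. Math. 10, Birkh\"auser, 1981, 195--210.

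\bibitem{Kechris}
A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Keller}
G.~Keller, \emph{Maximal equicontinuous generic factors and weak model sets}, arXiv:1610.03998.

\bibitem{KL}
D.~Kerr and H.~Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{LTY}
J.~Li, S.~Tu and X.~Ye, \emph{Mean equicontinuity and mean sensitivity}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2587--2612.

\bibitem{LYY}
J.~Li, X.~Ye and T.~Yu, \emph{Equicontinuity and sensitivity in mean forms}, J. Dynam. Differential Equations \textbf{34} (2022), 133--154.

\bibitem{Liu}
C.~Liu, \emph{Conditional topomorphic degree and multivariate mean equicontinuity for minimal amenable group actions}, arXiv:2607.27400.

\bibitem{LXZ}
C.~Liu, L.~Xu and S.~Zhang, \emph{Independence and mean sensitivity in minimal systems under group actions}, arXiv:2501.15622.

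\bibitem{McMahon}
D.~C.~McMahon, \emph{Relativized weak disjointness and relatively invariant measures}, Trans. Amer. Math. Soc. \textbf{236} (1978), 225--237.

\end{thebibliography}

\end{document}
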